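\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\bir}{\mathrm{bir}}
\newcommand{\SReg}{\operatorname{SReg}}
\newcommand{\LCT}{\operatorname{LCT}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

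\begin{document}

\title{Strong complete regularity, spherical dual complexes, and thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Loginov proved that a pair with maximal birational strong complete regularity has a $1$-complement. We show that it has a $1$-complement whose dual complex is PL-homeomorphic to a sphere, and we prove a local analogue. More generally, in every dimension, the dual complex of any $\mathbb R$-complement of a maximal projective qdlt Fano type model is a PL sphere or a PL ball. This answers a question of Koll\'ar and Xu for these pairs. We also show that, over a germ, the strong complete regularity thresholds of coregularity $c$ are log canonical thresholds in dimension $c+1$. In particular, they satisfy the ascending chain condition with no bound on the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

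All varieties are defined over $\mathbb C$.

The \emph{regularity} of an lc pair is the dimension of its dual complex, and the \emph{complete regularity} of a pair is the largest regularity of an $\Rr$-complement \cite{Sho00}. Liu and Loginov \cite{LL26} refined the second invariant by means of the qdlt Fano type models of K-stability \cite{XZ25}.

\begin{defn}[{\cite{LL26}}]
Let $(X/Z\ni z,B)$ be a pair and $n:=\dim X-\dim z$. A \emph{QF$^{\,\bir}$ model} of this pair is a qdlt pair $(Y,B_Y)$, projective over a neighborhood of $z$ and with $-(K_Y+B_Y)$ relatively ample, together with a birational contraction $g\colon Y\dashrightarrow X$ over $Z$. We require that $B_Y\geq g^{-1}_*B$, and that no $g$-exceptional divisor outside $\Supp B_Y$ contains an lc center. It is a \emph{QF model} if $g$ is a morphism. The \emph{(birational) strong complete regularity} $\SReg^{(\bir)}(X/Z\ni z,B)$ is the largest regularity near $z$ of a QF$^{(\bir)}$ model, or $-1$ if there is none. It is at most $n-1$, and we call it \emph{maximal} if it equals $n-1$.
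\end{defn}

There are two main results in \cite{LL26}. If $\SReg^{\bir}$ is maximal, then there is a $1$-complement of regularity $n-1$ \cite[Theorem 1.5]{LL26}. In each fixed dimension, the thresholds at which $\SReg^{(\bir)}$ drops satisfy the ACC \cite[Theorem 1.7]{LL26}. We strengthen both.

The first result determines the dimension of the dual complex of the complement, but not its shape. Koll\'ar and Xu asked whether the dual complex of a log Calabi--Yau pair is always a finite quotient of a sphere \cite[Question 4]{KX16}. The next two examples show that the conclusion of \cite[Theorem 1.5]{LL26} does not force a sphere, and that its hypothesis does not reduce the problem to toric pairs.

\begin{ex}\label{ex: rp3}
Let $(X,B)$ be the quotient of $(\mathbb P^1)^4$, with its toric boundary, by the inversion of the torus. Then $K_X+B\sim0$ and the regularity is maximal, but the dual complex is $\mathbb{RP}^3$. The product with $(\mathbb P^1,0+\infty)$ has as dual complex the suspension of $\mathbb{RP}^3$, which is not a manifold.
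\end{ex}

\begin{ex}\label{ex: cubic}
Let $X=\{x_1x_2x_3=y^3+tQ\}\subset\mathbb P^4$, where $Q$ is a general quadric. It is smooth, hence irrational \cite{CG72}. We check that $\SReg(X,0)=2$. The surface $H=\{t=0\}$ is toric. A general quadric $G$ in the ideal $(t,x_2x_3)$ cuts out two invariant lines on $H$, each with multiplicity $3$. Thus $(X,H+\frac13G)$ is lc, by inversion of adjunction and Bertini's theorem. On the normalized blow-up $g\colon Y\to X$ of this ideal, the crepant boundary is $E+\frac13G_Y$. Here $E$ is the sum of $g^{-1}_*H$ and the two exceptional divisors, and $G_Y$ is free and $g$-ample. Hence $-(K_Y+E)\sim_{\Qq}\frac13(g^*H+G_Y)$ is ample. The three components of $E$ meet at a point at which $(Y,E)$ is toroidal of type $A_2\times\mathbb A^1$. Every lc center contains this point by (L2) below, so $(Y,E)$ is qdlt.
\end{ex}

\medskip
\noindent\textbf{Dual complexes of complements.}
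We assume throughout that $n\geq1$. We speak of the \emph{global case} if $z$ is the generic point of $Z$, for instance if $Z$ is a point, and of the \emph{local case} otherwise. Let $\Dd_z(X,B)$ be the open part of the dual complex formed by the lc places whose centers map to $z$. If $Z$ is a point, it is the whole dual complex.

\begin{thm}\label{thm: sphere}
Let $(X/Z\ni z,B)$ be a pair with $\SReg^{\bir}(X/Z\ni z,B)=n-1$. Then it has a $1$-complement $(X/Z\ni z,B^+)$ such that $\Dd_z(X,B^+)$ is PL-homeomorphic to $S^{n-1}$ in the global case, and to $\Rr^{n-1}$ in the local case.
\end{thm}

The coefficients of $B$ are arbitrary. By Example \ref{ex: rp3}, the hypothesis cannot be weakened to maximal complete regularity, even for $1$-complementary pairs. Theorem \ref{thm: sphere} comes from a statement about all complements of a maximal model.

\begin{thm}\label{thm: all}
Let $(Y/Z\ni z,B_Y)$ be a qdlt pair of regularity $n-1$ near $z$, where $n=\dim Y-\dim z$, such that $-(K_Y+B_Y)$ is ample over $Z$. Let $(Y/Z\ni z,B)$ be any $\Rr$-complement of $(Y/Z\ni z,\lfloor B_Y\rfloor)$. Then $\Dd_z(Y,B)$ is a PL manifold of dimension $n-1$, possibly with boundary. Moreover:
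\begin{enumerate}
\item In the global case, it is a PL sphere if $B$ is reduced, and a PL ball otherwise.
\item In the local case, it is PL-homeomorphic to $\Rr^{n-1}$ if $K_Y+B\sim0$ near $z$.
\end{enumerate}
\end{thm}

A ball is the quotient of a sphere by a reflection, so the question of Koll\'ar and Xu has a positive answer for these pairs in all dimensions. Koll\'ar and Xu answered it in dimension at most $4$, and in dimension $5$ for snc pairs. Mauri \cite{Mau20} treated dlt pairs on certain Mori fiber spaces. The closest result that we know is due to Mauri and Moraga \cite{MM25}: if the birational complexity is less than the dimension, and if the dual complex is \emph{assumed} to be a PL manifold, then it is a sphere or a ball. In Theorem \ref{thm: all} the manifold property is the main thing to be proved. We claim nothing about dual complexes when $\SReg^{\bir}$ is not maximal.

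\medskip
\noindent\textbf{Thresholds in unbounded dimension.}
Let $D\geq0$ be an $\Rr$-Cartier $\Rr$-divisor on $X$ and let $0\leq c\leq n-1$. We index the thresholds of \cite[Definition 1.6]{LL26} by coregularity, and take them over the germ $Z\ni z$:
$$t_c^{(\bir)}(X/Z\ni z,B;D):=\inf\{t\geq0\mid \SReg^{(\bir)}(X/Z\ni z,B+tD)<n-1-c\}.$$
For $\Gamma\subset[0,+\infty)$, let $\Gamma_+$ be the set of finite sums of elements of $\Gamma$, including $0$. Let $\LCT_m(\Gamma)$ be the set of finite lc thresholds $\lct(V\ni x,B;D)$, where $(V\ni x,B)$ is a klt germ of dimension $m$ and the coefficients of $B$ and $D$ lie in $\Gamma$.

\begin{thm}\label{thm: thresholds}
If the coefficients of $B$ and $D$ lie in $\Gamma$, then
$$t_c^{(\bir)}(X/Z\ni z,B;D)\in\LCT_{c+1}(\Gamma_+)\cup\{0,+\infty\}.$$
Conversely, for every $n\geq c+1$, each element of $\LCT_{c+1}(\Gamma)$ occurs as such a threshold. In particular, if $\Gamma$ satisfies the DCC, then the thresholds lie in an ACC set depending only on $c$ and $\Gamma$.
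\end{thm}

If $\Gamma=\Gamma_+$, this determines the finite positive thresholds exactly. For $c=0$ they are the positive numbers $(1-b)/d$ with $b,d\in\Gamma$. Working over a germ is no restriction when $Z$ is a point, and is necessary in general (Remark \ref{rem: germ}). For lc thresholds of bounded coregularity, an ACC independent of the dimension is due to Figueroa, Moraga, and Peng \cite{FMP25}.

\medskip
\noindent\textbf{Methods.}
Both theorems start from the Cox ring of a model, in which the components of $\lfloor B_Y\rfloor$ cut out a normal variety with a large torus action. This is a Cox ring form of the degenerations in \cite{XZ25,Che25}, and we obtain it by the method of \cite{GOST15,KO15}. See \cite{LX24,Liu26} for the position of the corresponding valuations in the dual complex. In the maximal case we get an MMP which contracts the lc strata to points. We study the link of each stratum at the step at which it disappears. The collapses are those of \cite{dFKX17}. The use of a semiample divisor supported on the boundary comes from \cite{KX16}, and the splitting into two collapsible pieces from \cite{Mau20,MM25}. These tools do not suffice for minimal strata. For those we slice the dual complex and compare the link with the boundary of a polytope (Lemma \ref{lem: minimal}), in a way suggested by the Cayley construction in \cite{Alt95}.

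\subsection*{Structure of the paper}
Section \ref{sec: prelim} contains conventions and a collapsing lemma. Section \ref{sec: cox} treats Cox rings and constructs the $1$-complement. Theorems \ref{thm: sphere} and \ref{thm: all} are proved in Section \ref{sec: dual}, and Theorem \ref{thm: thresholds} in Section \ref{sec: thresholds}.

\section{Preliminaries}\label{sec: prelim}

Our terminology follows \cite{Kol13}. By \cite{BCHM10}, Fano type morphisms are relative Mori dream spaces, and we use this without comment.

\subsection{Pairs and lc centers}

From now on we replace $Z$ by $\Spec\Oo_{Z,z}$ and write $\kappa$ for the residue field. Results on quasi-projective varieties are applied over a small neighborhood of $z$. Ampleness and nefness are relative to $Z$. Dimensions are those of the localized schemes. Thus $\dim X=n$, and $Z=\Spec\kappa$ in the global case.

An \emph{$\Rr$-complement} of $(X,B)$ is an lc pair $(X,B^+)$ with $B^+\geq B$ and $K_X+B^+\sim_{\Rr}0$. A \emph{$1$-complement} is an lc pair $(X,B^+)$ with $K_X+B^+\sim0$ such that $B^+$ contains every component of $B$ of coefficient at least $\frac12$. We write $a(w,X,B)$ for the log discrepancy of a valuation $w$. We need the following facts (\cite[Sections 4 and 6]{Amb03}, \cite[Chapters 4 and 7]{Kol13}).
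\begin{itemize}
\item[(L1)] In an lc pair, the scheme-theoretic intersection of two reduced unions of lc centers is a reduced union of lc centers. Minimal lc centers are normal.
\item[(L2)] Let $(X,B)$ be lc and let $X\to U$ be a contraction over which $-(K_X+B)$ is ample. Then the lc centers meeting a given fiber, if there are any, have a unique minimal element.
\end{itemize}
The lc centers of a qdlt pair are also called its \emph{strata}.

\begin{defn}
A \emph{Fano model} $(Y,E)$ consists of a contraction $Y\to Z$ with $Y$ $\Qq$-factorial and a reduced divisor $E=E_1+\dots+E_r\neq0$, subject to the following condition. There is $\Delta\geq0$ such that $(Y,E+\Delta)$ is qdlt, $\lfloor E+\Delta\rfloor=E$, and $-(K_Y+E+\Delta)$ is ample.

In this case $Y$ is of Fano type. By (L2), $W:=E_1\cap\dots\cap E_r$ is irreducible of dimension $n-r$, and the regularity is $r-1$. The model is \emph{maximal} if $r=n$, and then we write $W=\{p\}$.
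\end{defn}

By \cite[Lemma 3.17]{LL26}, a QF$^{(\bir)}$ model has a small $\Qq$-factorialization which, with a suitable boundary, is a QF$^{(\bir)}$ model with the same lc places. It therefore suffices to work with Fano models.

\subsection{Dual complexes}

For an lc pair $(X,B)$, let $\Sigma(X,B)$ be the cone of quasi-monomial valuations that have a center on $X$ and log discrepancy $0$. It is the cone over the dual complex $\Dd(X,B)$ of any qdlt modification, and its PL structure is invariant under crepant birational equivalence \cite{dFKX17}. For a $\Qq$-Cartier divisor $G$, the function $w\mapsto w(G)$ is PL. The places centered in a given closed set form an open subset. If $S$ is a normal lc center at whose generic point $(X,B)$ is snc, then the link of the cone of $S$ is $\Dd(S,B_S)$, where $K_S+B_S=(K_X+B)|_S$.

We use three facts from PL topology \cite[Chapters 2 and 3]{RS72}.
\begin{itemize}
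\item[(P1)] A regular neighborhood of a collapsible polyhedron in a PL manifold is a PL ball. In particular, a collapsible compact PL manifold is a PL ball.
\item[(P2)] Suppose that the vertices of a closed PL manifold are divided into two sets, each spanning a collapsible subcomplex. Then the manifold is a PL sphere. Indeed, by (P1) it consists of two balls glued along their boundaries.
\item[(P3)] Let $\Sigma$ be a finite cone complex and let $s\colon\Sigma\to\Rr^r$ be linear on cones. Let $\lambda$ lie outside the images of the cones on which $s$ has rank less than $r$. Then near each point of $s^{-1}(\lambda)$, the space $\Sigma$ is PL-homeomorphic to $\Rr^r\times s^{-1}(\lambda)$. So $\Sigma$ is a PL manifold without boundary at such a point if and only if $s^{-1}(\lambda)$ is.
\end{itemize}

We also recall \cite[Theorem 19]{dFKX17}. Consider a birational step of an MMP for a dlt pair $(X,\Delta)$. If some component of $\lfloor\Delta\rfloor$ is positive on the contracted ray, then the old dual complex collapses to the new one.

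\begin{lem}\label{lem: collapse}
Let $g\colon(X,B)\to(X_0,B_0)$ be a $\Qq$-factorial dlt modification of an lc pair. Let $A\neq 0$ be an effective $\Qq$-Cartier divisor supported on $\lfloor B_0\rfloor$, and put $\Delta:=\Supp g^*A$. Then $\Dd(X,\Delta)$ is collapsible in each of the following cases.
\begin{enumerate}
\item $X_0$ is $\Qq$-factorial, $A$ is prime, $(X_0,A)$ is plt, and every exceptional divisor maps into $A$.
\item $X_0$ is projective and of Fano type over $\kappa$, $K_{X_0}+B_0\sim_{\Rr}0$, $A$ is ample, and $B_0$ is not equal to the reduced divisor $\Supp A$.
\end{enumerate}
\end{lem}
\begin{proof}
Run a $(K_X+\Delta)$-MMP over $X_0$. The divisor $g^*A$ is trivial on each contracted ray. If a component of $\Delta$ is positive on the ray, the dual complex collapses. Otherwise all components are trivial on the ray, so they are pulled back from the target of the contraction. A stratum of codimension $j$ is a connected component of an intersection of $j$ of them. It is therefore the full preimage of a subvariety of codimension at most $j$, and is not contained in the exceptional locus. So such a step does not change the dual complex.

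In case (1), $K_X+\Delta-g^*(K_{X_0}+A)$ is effective and its support is the whole exceptional divisor. Hence the MMP ends with $(X_0,A)$, whose dual complex is a point.

In case (2), after this MMP, $K_X+\Delta+mg^*A$ is nef for $m\gg0$. Continue over $\kappa$ with scaling of $g^*A$. Now $g^*A$, and hence some component of $\Delta$, is positive on every contracted ray. Since $K_X+\Delta\sim_{\Rr}-(B-\Delta)$ is not pseudo-effective, we reach a Mori fiber space $f\colon X\to U$ with an $f$-ample component $D_0$ of $\Delta$. Let $S\not\subset D_0$ be a stratum. By (L2) over the generic point of $f(S)$, some component of $S\cap D_0$ maps onto $f(S)$. Distinct components of $S\cap D_0$ are disjoint, so by (L2) there is no other. Thus the final dual complex is a cone with vertex $D_0$.
\end{proof}

\section{Cox rings of qdlt Fano type models}\label{sec: cox}

In this section we translate the existence of complements of a Fano model into log canonicity on an affine variety with a torus action.

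\begin{nota}
Fix a Fano model $(Y,E)$ and a divisor $\Delta$ as in its definition. Write $K_Y=\divi\omega$, where $\omega$ generates $\omega_Y(E)$ at the generic point of $W$. Let $\Lambda$ be the free abelian group on a finite set of prime divisors which spans $N^1(Y/Z)$ and includes the components of $K_Y$, $E$, and $\Delta$. Let $T$ be the torus with character lattice $\Lambda$, and put
$$R:=\bigoplus_{M\in\Lambda}H^0(Y,M)\,\chi^M,\qquad \wh Y:=\Spec R,\qquad \wh Y^\circ:=\Spec_Y\bigoplus_{M\in\Lambda}\Oo_Y(M).$$
The ring $R$ is normal and finitely generated over $R_0=\Oo_{Z,z}$. We recall the standard properties of this construction. The scheme $\wh Y^\circ$ is open in $\wh Y$. Its complement has codimension at least $2$, and every section of an ample divisor vanishes on it. The fibers of $q\colon\wh Y^\circ\to Y$ are $T$-orbits with finite stabilizers, and $\wh Y^\circ$ is finite and quasi-\'etale over a torus bundle on $Y$.

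For an $\Rr$-divisor $G$ on $Y$, let $\wh G$ be the closure of $q^*G$. For $M\in\Lambda$ we have $\wh M=\divi\chi^M$. Every Weil divisor is $\Qq$-linearly equivalent to an element of $\Lambda_{\Qq}$, so $\wh G$ is always $\Rr$-Cartier. We take $K_{\wh Y}=\wh{K_Y}$. This is the divisor of the form $\Omega$ obtained by wedging $\omega$ with the invariant volume form of $T$. Finally, let $x_i:=\chi^{E_i}\in R$ and
$$V:=\Spec R/(x_1,\dots,x_r).$$
\end{nota}

The following is a version for pairs of the criterion in \cite{KO15}.

\begin{lem}\label{lem: KO}
Let $C\geq0$. If $(Y,C)$ has an $\Rr$-complement, then $(\wh Y,\wh C)$ is lc. The converse holds if $C\in\Lambda_{\Rr}$.
\end{lem}
\begin{proof}
Let $w$ be a divisorial or trivial valuation centered on $Y$, and let $\xi\in\operatorname{Hom}(\Lambda,\Rr)$. Define a $T$-invariant valuation by $w_\xi(\varphi\chi^M)=w(\varphi)+w(M)+\xi(M)$. Every $T$-invariant divisorial valuation centered on $\wh Y$ has this form, and such valuations suffice to test log canonicity. Since $w_\xi$ is monomial in the torus coordinates, the log discrepancy of $\Omega$ at $w_\xi$ is that of $\omega$ at $w$. Thus
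\begin{equation}\label{eq: twist}
a(w_\xi,\wh Y,\wh C)=a(w,Y,C)+w(K_Y+C)-w_\xi(K_{\wh Y}+\wh C).
\end{equation}
If $K_Y+C\sim_{\Rr}0$, the last two terms cancel. Applied to an $\Rr$-complement, this gives the first assertion.

For the converse, put $M:=-(K_Y+C)$. The right side of \eqref{eq: twist} is $a(w,Y,C)+\xi(M)$. Choose homogeneous generators of $R$, with degrees $M_i$ and divisors $\Theta_i\in|M_i|$. The valuation $w_\xi$ has a center on $\wh Y$ if $w(\Theta_i)+\xi(M_i)\geq0$ for all $i$. So these inequalities imply $a(w,Y,C)+\xi(M)\geq0$. By Farkas' lemma, there are $c_i\geq0$, depending on $w$, such that
$$M=\sum c_iM_i\quad\text{and}\quad w\Bigl(\sum c_i\Theta_i\Bigr)\leq a(w,Y,C).$$
In particular $M$ has a good minimal model. So on some log resolution $h$ we have $h^*M=P+N$, where $P$ is semiample, $N\geq0$, and $N$ is contained in every effective divisor $\Rr$-linearly equivalent to $h^*M$. Hence $w(N)\leq a(w,Y,C)$ for all $w$. For a general $0\leq P'\sim_{\Rr}P$, the pair $(Y,C+h_*(P'+N))$ is an $\Rr$-complement.
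\end{proof}

\begin{prop}\label{prop: V}
\begin{enumerate}
\item $V$ is normal and is the closure of $q^{-1}(W)$. In particular, a homogeneous element of $R$ whose divisor on $Y$ contains $W$ lies in $(x_1,\dots,x_r)$.
\item $K_V=(K_{\wh Y}+\wh E)|_V$ is the divisor of a $T$-invariant form, and $(V,\wh\Delta|_V)$ is klt.
\item Let $G\geq0$ be an $\Rr$-divisor with $W\not\subset\Supp G$. If $(V,\wh G|_V)$ is lc, then $(\wh Y,\wh E+\wh G)$ is lc.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A$ be a general member of a very ample linear system of degree in $\Lambda$. For small $\epsilon>0$, the pair $(Y,E+\Delta+\epsilon A)$ has an $\Rr$-complement, so $(\wh Y,\wh E+\wh\Delta+\epsilon\wh A)$ is lc. As $\wh A$ contains $\wh Y\setminus\wh Y^\circ$, every lc center of $(\wh Y,\wh E+\wh\Delta)$ meets $\wh Y^\circ$. The lc centers are therefore the closures of the preimages of the strata of $E$. Now (1) follows from (L1).

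Since $V$ has codimension $r$ and is cut out by $r$ equations, $(\wh Y,\wh E)$ is snc along the regular locus of $V$. Hence $(\wh Y,\wh E+\wh\Delta)$ is dlt with minimal stratum $V$. Adjunction gives (2), the form being the residue of $\Omega$.

For (3), apply inversion of adjunction \cite{Kaw07} successively to the strata $\wh E_1\cap\dots\cap\wh E_i$. This shows that the pair is lc near $V$. Its non-lc locus is closed and $T$-invariant. Disjoint closed invariant sets have disjoint closed images in $\Spec R_0$, which is local. So the non-lc locus is empty.
\end{proof}

Suppose that the model is maximal. Then $V$ is normal and has a dense orbit $q^{-1}(p)$. The degree $0$ part of its ring is $\kappa$, so normality gives $\kappa(p)=\kappa$. Therefore
\begin{equation}\label{eq: toric}
R/(x_1,\dots,x_n)=\kappa[\sigma\cap\Lambda_p],
\end{equation}
where $\Lambda_p\subset\Lambda$ consists of the divisors that are Cartier at $p$, and $\sigma\subset\Lambda_{\Rr}$ is a rational polyhedral cone containing the ample divisors. A divisor $M\in\Lambda$ lies in $\sigma\cap\Lambda_p$ exactly when some member of $|M|$ avoids $p$. This gives a short proof of \cite[Theorem 1.5]{LL26} in the form that we need.

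\begin{cor}\label{cor: 1-comp}
Let $(Y,E)$ be maximal, and let $\Theta$ be the sum of the components of $\Delta$ of coefficient at least $\frac12$. Then there is an lc pair $(Y,B)$ with $B\geq E+\Theta$ and $K_Y+B\sim0$.
\end{cor}
\begin{proof}
Let $V_j$ be the toric prime divisors of $V$ and $\ell_j\colon\Lambda_p\to\Zz$ their valuations. By Proposition \ref{prop: V}(2), $\ell_j(-K_Y-E)=1$ and $\ell_j(\Delta)<1$. Hence the integer $\ell_j(\Theta)\leq2\ell_j(\Delta)$ is at most $1$. So $-(K_Y+E+\Theta)\in\sigma\cap\Lambda_p$, and its linear system has a member $G$ avoiding $p$. Then $(\wh\Theta+\wh G)|_V=\sum V_j$. By Proposition \ref{prop: V}(3), we may take $B=E+\Theta+G$.
\end{proof}

\section{Dual complexes of complements}\label{sec: dual}

This section is devoted to Theorems \ref{thm: sphere} and \ref{thm: all}. Let $(Y,E)$ be a maximal Fano model and $(Y,B)$ an $\Rr$-complement of $(Y,E)$. Note that $B=E$ near $p$. We assume that $n\geq2$ until the proofs of the theorems.

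\subsection{An MMP which contracts strata to points}

We first reduce to the case in which $(Y,B)$ is dlt.

\begin{lem}\label{lem: dlt}
Let $g\colon(Y',B')\to(Y,B)$ be a $\Qq$-factorial dlt modification. Then $(Y',E')$ is a maximal Fano model for some $E'\leq B'$.
\end{lem}
\begin{proof}
Since $Y$ is $\Qq$-factorial, there is a $g$-ample exceptional divisor. Over a neighborhood of $p$ its components are toric valuations. So over this neighborhood, $g$ is given by a projective subdivision of the cone $\tau_p$ of $p$. Choose a maximal cone $\tau'$ of the subdivision, and let $E'$ be the sum of its $n$ divisors. By adding a combination of the $g^*E_i$, we obtain a $g$-ample $\Qq$-divisor $G$ with coefficient $0$ along $E'$. By strict convexity, $G$ has positive coefficients on all other rays of the subdivision.

Let $C:=(1-\delta)B+\delta(E+\Delta)$ and $K_{Y'}+C':=g^*(K_Y+C)$. Then $-(K_Y+C)$ is ample and $\Sigma(Y,C)=\tau_p$. For $0<\epsilon\ll\delta\ll1$, the divisor $C'-\epsilon G$ is effective and $-(K_{Y'}+C'-\epsilon G)$ is ample. The negative components of $G$ avoid $g^{-1}(p)$, while every lc center of $(Y',C')$ meets it. Hence $(Y',C'-\epsilon G)$ is lc and its cone of lc places is $\tau'$. It is thus dlt with reduced part $E'$.
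\end{proof}

\begin{nota}\label{nota: mmp}
From now on $(Y,B)$ is dlt. Then $Y$ is regular at $p$, so $\Lambda_p=\Lambda$. For an ample $L\in\Lambda_{\Qq}$, put
$$P:=\Bigl\{\alpha\in\Rr^n_{\geq0}\Bigm| L-\sum\alpha_iE_i\in\sigma\Bigr\}.$$
The directions of the edges of $P$ lie in a finite set independent of $L$. Choose a primitive $v\in\Zz^n_{>0}$ orthogonal to none of them. Then $v$ is non-constant on each face of $P$ of positive dimension. Let $X_0\to Y$ be the blow-up of $p$ with weights $v$ along the $E_i$, and let $H$ be its exceptional divisor. On $X_0$ and on later models, $B$ denotes the crepant boundary. Put
$$M_b:=L-bH\quad\text{and}\quad P_b:=\{\alpha\in P\mid v\cdot\alpha=b\}.$$

The pair $(X_0,B-H)$ is dlt and $K_{X_0}+B-H\sim_{\Rr}-H$. Run its MMP $X_0\dashrightarrow X_1\dashrightarrow\cdots$ with scaling of the pullback of $L$. The divisor $H$ is positive on every contracted ray, so it is never contracted. We take $L$ general. Then the line $\{M_b\}$ crosses the walls of the Mori chambers of $X_0$ transversally, away from their faces of codimension $2$. So there are numbers $0=a_0<a_1<\cdots$ such that $X_i$ is the ample model of $M_b$ for $a_i<b<a_{i+1}$, and the extremal contraction of $X_i$ is defined by $M_{a_{i+1}}$.

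The strict transform $\tilde E$ of $E$ on $X_0$ is ample over $Y$. Hence $(X_0,H+(1-\epsilon)\tilde E+\Delta)$ is a plt log Fano pair for small $\epsilon>0$, and it has a plt $\Rr$-complement $(X_0,H+\Xi)$. The MMP is crepant for this complement, so every $(X_i,H+\Xi)$ is plt.

In what follows, $f\colon X=X_i\to X'$ is one of the extremal contractions, $a:=a_{i+1}$, and $b<a$ is a rational number close to $a$. We write $K_H+B_H=(K_X+B)|_H$.
\end{nota}

\begin{lem}\label{lem: toric}
\begin{enumerate}
\item $H$ is the toric variety of $P_b$ over $\kappa$, and $B_H$ is its toric boundary. The image $f(H)$ is the toric variety of $P_a$. If a face $F$ of $P$ meets $P_b$, then $f$ maps the orbit $O_F$ of $F\cap P_b$ onto the orbit of $F\cap P_a$.
\item Every fiber of $f$ of positive dimension lies over a fixed point of $f(H)$ given by a vertex of $P$. In particular, if $f$ is not birational, then $X'$ is a point.
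\end{enumerate}
\end{lem}
\begin{proof}
Let $M\in\Lambda$ and $\alpha\in\Zz^n_{\geq0}$ satisfy $M-\sum\alpha_iE_i\in\sigma$. Let $\theta_{M,\alpha}\in R_M$ be the product of $x^\alpha$ and a section not vanishing at $p$. Its initial form along $H$ is a monomial with exponent $\alpha$. Let $I_k\subset R$ be the ideal generated by the $x^\alpha$ with $v\cdot\alpha\geq k$. By \eqref{eq: toric}, $I_k/I_{k+1}$ is spanned by the $\theta_{M,\alpha}$ with $v\cdot\alpha=k$. For fixed $M$ their initial forms are linearly independent. Hence $I_k$ is the ideal of sections of order at least $k$ along $H$, and the associated graded ring is the monoid algebra on these pairs $(M,\alpha)$.

The sections of $kM_b$ therefore restrict on $H$ to the span of the lattice points of $kP_b$, and similarly for $M_a$. This describes $H\to f(H)$. On $X_0$, the pair $(H,B_H)$ is a weighted projective space with its toric boundary, for the same torus. The pair on $X$ is crepant to it, so (1) holds.

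Let $y\in X'$ be a closed point. If $y\notin f(H)$, then $f^{-1}(y)$ is finite because $H$ is $f$-ample. Suppose that $y$ lies in the orbit of a face of $P_a$ which is not a vertex of $P$. Let $\alpha$ be a rational point in the relative interior of this face. By the choice of $v$, there is a small rational vector $\eta$ with $\alpha\pm\eta\in P$ and $\delta:=v\cdot\eta>0$. For $k$ sufficiently divisible, let $\Theta_\pm$ be the strict transform on $X$ of the divisor of $\theta_{kL,k(\alpha\pm\eta)}$. Then $\Theta_++\Theta_-\in|2kM_a|$ is the pullback of a divisor on $X'$. The restriction of that divisor to $f(H)$ is given by the monomial $2k\alpha$, which does not vanish at $y$. So $f^{-1}(y)$ is disjoint from the ample divisor $\Theta_-\sim kM_{a-\delta}$, and is finite.
\end{proof}

We fix a fiber $\Phi=f^{-1}(u)$ of positive dimension, and also write $u$ for the corresponding vertex of $P$.

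\begin{lem}\label{lem: cartier}
If $B$ is reduced near $\Phi$, then $K_X+B$ is Cartier along $\Phi$.
\end{lem}
\begin{proof}
Pass to the strict henselization of $X'$ at $u$. Then $K_X+B$ is a torsion Weil divisor. Let $m$ be its order, and let $\tilde X\to X$ be the associated connected quasi-\'etale cover of degree $m$. We have $K_H+B_H\sim0$, and every unit on $H$ is now an $m$-th power. So the preimage $\tilde H$ of $H$ has at least $m$ components. On the other hand, the pullback of $(X,H+\Xi)$ is plt, so $\tilde H$ is normal. It is also connected. This follows from the Koll\'ar--Shokurov connectedness theorem if $f$ is birational, and from the ampleness of $\tilde H$ if $X'$ is a point. Hence $m=1$.
\end{proof}

\subsection{Links of the contracted strata}

Put $\Sigma:=\Sigma(Y,B)$. The following lemma is the central step.

\begin{lem}\label{lem: minimal}
Assume that $B$ is reduced near $\Phi$. Let $S\subset\Phi$ be a minimal stratum of $(X,B-H)$ with $\dim S\geq2$. Assume that $\Sigma$ is a PL $n$-manifold without boundary at every place centered in $S\cap H$. Then $\Dd(S,B_S)$ is a PL sphere of dimension $\dim S-1$.
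\end{lem}
\begin{proof}
Near $S$ we have $B=H+B_1+\dots+B_r$, where $r=n-\dim S$ and $S$ is a connected component of $\bigcap B_j$. For a valuation $w$ of $X$ or of $H$, put
$$s(w):=(w(B_1),\dots,w(B_r)).$$
Choose a primitive $\lambda\in\Zz^r_{>0}$ which is general in the sense of (P3), both for $\Sigma$ and for the fan of $H$.

\medskip
\noindent\textit{Step 1.} Let $\Pi$ be the set of toric valuations $w$ of $H$ that are centered in $S$ and satisfy $s(w)=\lambda$. We show that $\Pi$ is a PL sphere of dimension $e:=n-r-1\geq1$.

Let $C_F\subset\Rr^n$ be the normal cone of a face $F$ of $P$. The cones $C_F$ with $F\cap P_b\neq\emptyset$ project isomorphically to the cones of the fan of $H$ in $\Rr^n/\Rr v$, and we identify them with their images. The divisors $B_j|_H$ are supported on $B_H$, so $S\cap H$ is a union of orbits $O_F$. Let $\mathcal F$ be the set of these faces $F$. By Lemma \ref{lem: toric}, $F\cap P_a=\{u\}$ for $F\in\mathcal F$. So $C_F$ is a face of $C_u$.

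On the cones $C_F$ with $F\in\mathcal F$, the map $s$ is the restriction of a single linear map $\Rr^n\to\Rr^r$, which we also call $s$. To see this, represent $M_b|_H$ by the invariant divisor $A$ of a rational point $\alpha_0\in P_b$. On these cones, $w(A)=\langle w,\alpha_0-u\rangle$. Since $f$ is extremal, $B_j|_H-c_jA$ is pulled back from $f(H)$ for some $c_j\in\Qq$. Near $u$ it is thus a rational multiple of the divisor of a character, which gives the linearity.

If $F\in\mathcal F$ and $w\in C_F$, then the center of $w$ meets $S$. It lies in $S$ exactly when $s(w)\in\Rr^r_{>0}$. Therefore
$$\Pi=\bigcup_{F\in\mathcal F}C_F\cap s^{-1}(\lambda)$$
is a union of faces of the pointed convex polyhedron $Q:=C_u\cap s^{-1}(\lambda)$. As $(H,\Diff_H(0))$ is klt, $s(w)\neq0$ for $0\neq w\in C_F$. So $\Pi$ is compact.

The divisor $H|_S$ is ample, so $S\cap H$ has a component of codimension $r$ in $H$. Its cone has dimension $r$, and $s$ maps the interior and the boundary of this cone into those of $\Rr^r_{\geq0}$. Thus $s$ maps the cone isomorphically onto $\Rr^r_{\geq0}$. It follows that $\Pi\neq\emptyset$ and $\dim Q\leq e+1$.

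By (P3), $\Pi$ is a closed PL $e$-manifold. It cannot lie in $\Rr^e$, so $\dim Q=e+1$ and $\Pi\subset\partial Q$. Now $\partial Q$ is a connected $e$-manifold, so $\Pi=\partial Q$ by invariance of domain. Hence $Q$ is a polytope and $\Pi$ is a PL sphere.

\medskip
\noindent\textit{Step 2.} We realize a slice of $\Sigma$ as a dual complex.

Let $G$ be the monomial divisor over the generic point of $S$ with $s(\ord_G)=\lambda$. Let $X_\lambda\to X$ be the $\Qq$-factorial model extracting only $G$ \cite[Corollary 1.4.3]{BCHM10}. If $r=1$, this means $X_\lambda=X$ and $G=S$. Over the generic point of $S$ it is the weighted blow-up. The preimage of $S$ is $G$, and the pullback of $H$ is its strict transform. Let $X^\circ\subset X_\lambda$ be the complement of all components of $B$ other than $G$ and $H$. The pair $(X^\circ,H)$ is plt, because the plt pair $(X,H+(1-\epsilon)(B-H))$ has an effective crepant boundary on $X_\lambda$ for small $\epsilon>0$.

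Write the pullback of $B_j$ as $B_j'+\lambda_jG$. Then $G\cap B_1'\cap\dots\cap B_r'=\emptyset$. Indeed, any component would be an lc center of $(X_\lambda,B-H)$. It would dominate $S$ by minimality, but the intersection is empty over the generic point of $S$. If $w$ is centered in $S$ and $s(w)=c\lambda$, then $w(B_j')=(c-w(G))\lambda_j$ for all $j$. These numbers cannot all be positive, so they all vanish. Consequently, for a valuation $w$ of $X$ or of $H$ centered in $S$,
\begin{equation}\label{eq: slice}
w\text{ has a center on }X^\circ\iff s(w)\in\Rr_{>0}\lambda.
\end{equation}

Let $N:=\Dd(X^\circ,G+H)$. Since $(X^\circ,H)$ is plt, every point of $N$ other than the vertex $H$ is centered in $G$. By \eqref{eq: slice}, $N\setminus\{H\}$ is identified with the slice
$$\{w\in\Sigma\mid w\text{ is centered in }S,\ s(w)=\lambda\}.$$
A point of this slice with $w(H)=0$ is an lc place of $(X,B-H)$, so it equals $G$. By (P3) and our assumption, $N\setminus\{G,H\}$ is a PL $(e+1)$-manifold without boundary. The map $s$ is an isomorphism from the cone of $S$ onto $\Rr^r_{\geq0}$, so the slice is transverse to this cone. Hence the link of $G$ in $N$ is $\Dd(S,B_S)$.

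The link of $H$ in $N$ consists of the lc places of $(H,B_H)$ with a center on $X^\circ$. These are also centered in $G$, so this link is $\Pi$ by \eqref{eq: slice}.

\medskip
\noindent\textit{Step 3.} By Steps 1 and 2, $N\setminus\{G\}$ is a PL manifold without boundary. Take a $\Qq$-factorial dlt modification of $(X^\circ,G+H)$. Its exceptional divisors all map into $H$. By Lemma \ref{lem: collapse}(1), the subcomplex of $N$ spanned by the vertices other than $G$ is collapsible. The complement in $N$ of a small open star of $G$ is a regular neighborhood of this subcomplex, hence a PL ball by (P1). Its boundary is the link of $G$, which is therefore a PL sphere.
\end{proof}

Give $\Sigma$ the cone structure of the qdlt pair $(X_0,B)$. Let $\Sigma_i:=\Sigma(X_i,B-H)$. This is the subcomplex of the places whose center on $X_i$ is not contained in $H$. We pass from $\Sigma_i$ to $\Sigma_{i+1}$ by removing the cones of the strata that lie in the exceptional locus of $f$. If $f$ contracts $X_i$ to a point, we put $\Sigma_{i+1}=\emptyset$ and regard $X_i$ itself as the stratum of the zero cone.

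We call a cone \emph{integral} if its stratum $(S,B_S)$ has only integer log discrepancies. This condition is invariant under crepant birational equivalence.

\begin{prop}\label{prop: links}
Let $\tau$ be a cone of $\Sigma$ not contained in $\Sigma_i$. Then its link is a PL sphere or a PL ball of dimension $n-1-\dim\tau$. If $\tau$ is integral, then the link is a sphere.
\end{prop}
\begin{proof}
We use induction on $i$. For $i=0$, the interior of $\tau$ lies in the interior of the $n$-dimensional cone of $p$, so the link is a sphere.

Assume the statement for $i$, and let $\tau$ be removed by $f\colon X=X_i\to X'$. By Lemma \ref{lem: toric}(2), its stratum $S\subset X$ lies in a fiber $\Phi$ of positive dimension. We use a second induction on $\dim S$. If $\dim S=0$, the link is the empty sphere. Let $\dim S>0$. Every cone properly containing $\tau$ is covered by one of the two inductions. So the link $\Dd(S,B_S)$ is a compact PL manifold of dimension $\dim S-1$.

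The divisor $H|_S$ is ample, and $(S,B_S-H|_S)$ is a dlt log Fano pair. In particular $S$ is of Fano type. By (L1), the components of $H|_S$ have coefficient $1$ in $B_S$.

\medskip
\noindent\textit{Case 1: a component $D$ of $\{B\}$ meets $\Phi$.} Since $f$ is extremal, $D$ is $f$-ample or contains $\Phi$. So $D$ meets $S$. It contains no stratum of $(X,B-H)$. It also contains no component of $S\cap H$, since these are lc centers of $(X,\lfloor B\rfloor)$. Hence the components of $D\cap S$ have coefficients in $(0,1)$ in $B_S$, and $\tau$ is not integral.

Let $B'$ be the sum of the components of $\lfloor B\rfloor-H$ that do not contain $S$. For small rational $\epsilon>0$, the divisor $A:=(H+\epsilon B')|_S$ is ample, is supported on $\lfloor B_S\rfloor$, and contains every lc center of $(S,B_S)$. By Lemma \ref{lem: collapse}(2), $\Dd(S,B_S)$ is collapsible. It is a ball by (P1).

\medskip
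\noindent\textit{Case 2: $B$ is reduced near $\Phi$.} We show that the link is a sphere. First, any cone $\tau'$ containing a place centered in $\Phi$ is integral. Indeed, such places form an open subset of $\tau'$. On a log resolution of $(X,B)$, the center of a general one is crepant birational to the stratum of $\tau'$. By Lemma \ref{lem: cartier}, the crepant boundary has integer coefficients near this center. It follows by induction that $\Dd(S,B_S)$ is a closed manifold, and that $\Sigma$ is a manifold without boundary at all places centered in $\Phi\cap H$.

Suppose that $S$ contains a smaller stratum of $(X,B-H)$. On a $\Qq$-factorial dlt modification of $(S,B_S)$, divide the vertices according to whether their centers lie in $H$. Those in $H$ span a collapsible subcomplex, by Lemma \ref{lem: collapse}(2) with $A=H|_S$. The others span $\Dd(S,B_S-H|_S)$, which is PL-homeomorphic to a simplex by (L2). So the link is a sphere by (P2). This covers the case $S=X$: there $B\neq H$, because $(X,H)$ is plt and $(H,B_H)$ is not klt.

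Suppose that $S$ is a minimal stratum. If $\dim S\geq2$, we apply Lemma \ref{lem: minimal}. If $S$ is a curve, then $B_S$ is reduced and contains a torus-fixed point of $H$, which is $\kappa$-rational. Thus $\deg B_S=2$, and $B_S$ consists of two points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: all}]
After a small $\Qq$-factorialization, $(Y,\lfloor B_Y\rfloor)$ is a maximal Fano model. If $n=1$, then either $Y=\mathbb P^1_\kappa$ and $B\geq p$ has degree $2$, or $Y$ is the spectrum of a discrete valuation ring. The theorem is clear in both cases. Let $n\geq2$. By Lemma \ref{lem: dlt}, we may use Notation \ref{nota: mmp}. Let $X$ be the last model of the MMP.

In the global case $-H$ is never nef, so $X$ is contracted to a point by Lemma \ref{lem: toric}(2). The dual complex is the link of the zero cone. By the two cases in the proof of Proposition \ref{prop: links}, it is a sphere if $B$ is reduced on $X$, and a ball otherwise. If $B$ is reduced on $X$, then $K_X+B$ is Cartier by Lemma \ref{lem: cartier}, so $B$ is reduced on $Y$. The converse is clear, and (1) follows.

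In the local case all steps are birational, so $-H$ is nef on $X$. Thus $H$ is the whole fiber over $z$, and $\Dd_z(Y,B)$ consists of the places centered in $H$. By Proposition \ref{prop: links}, it is a PL manifold. If $K_Y+B\sim0$, then all cones are integral, so there is no boundary. Since $(X,B)$ is dlt outside $H$, it has a $\Qq$-factorial dlt modification whose exceptional divisors map into $H$. Then $\Dd_z(Y,B)$ is the open star of the subcomplex spanned by the divisors over $H$. This subcomplex is collapsible by Lemma \ref{lem: collapse}(1). Its open star is PL-homeomorphic to the interior of a regular neighborhood, so (2) follows from (P1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sphere}]
Take a $\Qq$-factorial QF$^{\,\bir}$ model $g\colon(Y,E+\Delta)\dashrightarrow(X,B)$ of regularity $n-1$. Let $B_Y^+$ be the boundary given by Corollary \ref{cor: 1-comp}, and put $B^+:=g_*B_Y^+$. Then $K_X+B^+\sim0$, and $(X,B^+)$ is crepant to $(Y,B_Y^+)$. Since $E+\Delta\geq g^{-1}_*B$, the pair $(X,B^+)$ is a $1$-complement of $(X,B)$. Now apply Theorem \ref{thm: all}.
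\end{proof}

\section{Strong complete regularity thresholds}\label{sec: thresholds}

In this section we prove Theorem \ref{thm: thresholds}. We return to an arbitrary Fano model and to the notation of Section \ref{sec: cox}. The point is that invariant lc thresholds on $V$ are computed in small codimension. The proof twists a valuation by the torus, as in \cite{Li22}.

\begin{lem}\label{lem: codim}
Let $G\in\Lambda_{\Rr}$ be effective with $W\not\subset\Supp G$, and suppose that $(V,\wh G|_V)$ is lc. Then every maximal lc center $S$ of this pair has codimension at most $\dim W+1$ in $V$.
\end{lem}
\begin{proof}
Let $w$ be a $T$-invariant divisorial lc place with center $S$. Let $T'\subset T$ be the largest subtorus acting trivially on $S$. For a real cocharacter $\xi$ of $T'$, define a valuation by $w^\xi(\theta)=w(\theta)+\xi(\deg\theta)$ on homogeneous functions $\theta$. The $\xi$ for which $w^\xi$ has a center on $V$ form a rational polyhedron $Q$. It is given by the inequalities $w^\xi(\theta_i)\geq0$ for homogeneous generators $\theta_i$.

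Functions of non-zero $T'$-weight vanish on $S$. So $0$ is an interior point of $Q$, and the center of $w^\xi$ contains $S$ for every $\xi\in Q$. If $\xi\in\partial Q$, then $w^\xi(\theta_i)=0$ for some $\theta_i$ of non-zero weight, so the center is strictly larger than $S$.

By Proposition \ref{prop: V}(2) and the computation that gave \eqref{eq: twist}, the log discrepancy of $w^\xi$ is an affine function of $\xi\in Q$. It is non-negative and vanishes at $0$, so it vanishes identically. By the maximality of $S$, the valuation $w^\xi$ is trivial for every rational $\xi\in\partial Q$. Since $T'$ acts on $V$ with finite kernel, this happens for at most one $\xi$, and $Q$ is not the whole space unless $T'$ is trivial. Hence $\dim T'\leq1$.

Now spread out over a neighborhood of $z$. The variety $V$ then has dimension $\dim z+\dim W+\dim T$, where $\dim W=n-r$ as before. The image of $S$ in the base contains $z$, and the general orbit in $S$ has dimension at least $\dim T-1$ and lies in a fiber. So $S$ has dimension at least $\dim z+\dim T-1$.
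\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: thresholds}]
Put $k:=n-1-c$, and let $t\in(0,+\infty)$ be the threshold. For the first assertion we may assume that $\Gamma$ is finite. Then $\LCT_{c+1}(\Gamma_+)$ satisfies the ACC by \cite[Theorem 1.1]{HMX14}. So it suffices to find an element of this set in $[s,t]$ for every $s\in(0,t)$. Note that $\LCT_m\subset\LCT_{m+1}$, by taking products with $\mathbb A^1$.

Take a $\Qq$-factorial QF$^{(\bir)}$ model $(Y,E+\Delta)$ of $(X,B+sD)$ of regularity at least $k$. Then $\dim W\leq c$. Let $B_0$ and $D_0$ be the strict transforms of $B$ and $D$ with the components of $E$ removed, so that $B_0+sD_0\leq\Delta$. Put
$$t':=\min_{G}\frac{1-\operatorname{mult}_GB}{\operatorname{mult}_GD}\quad\text{and}\quad t'':=\lct\bigl(V,\wh B_0|_V;\wh D_0|_V\bigr),$$
where $G$ runs over the components of $D$ whose strict transforms lie in $E$. Both numbers lie in $[s,+\infty]$. If $t'$ is finite, it belongs to $\LCT_1(\Gamma_+)$.

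The prime components of $\wh B_0$ and $\wh D_0$ are Cartier. So the coefficients of $\wh B_0|_V$ and $\wh D_0|_V$ lie in $\Gamma_+$. The pair $(V,\wh B_0|_V)$ is klt by Proposition \ref{prop: V}(2). If $t''$ is finite, then by Lemma \ref{lem: codim} it is computed along a center of codimension at most $c+1$. Cutting by general hyperplanes gives $t''\in\LCT_{c+1}(\Gamma_+)$.

It remains to show that $\min\{t',t''\}\leq t$. Let $0\leq s_1<s_2<\min\{t',t''\}$. By Proposition \ref{prop: V}(3) and Lemma \ref{lem: KO}, the pair $(Y,E+B_0+s_2D_0)$ has an $\Rr$-complement $(Y,C)$. For small $\delta>0$, put $C_\delta:=(1-\delta)C+\delta(E+\Delta)$. Then $(Y,C_\delta)$ is a qdlt log Fano pair with the same lc places as $(Y,E+\Delta)$. Moreover, $\Supp C_\delta\supset\Supp(E+\Delta)$ and
$$C_\delta\geq E+B_0+s_1D_0.$$
Since $s_1<t'$, the right side is at least the strict transform of $B+s_1D$. So $(Y,C_\delta)$ is a QF$^{(\bir)}$ model of $(X,B+s_1D)$ of regularity at least $k$. This holds for all $s_1<\min\{t',t''\}$, which proves the first assertion.

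For the converse, let $t=\lct(U\ni x,B;D)$, where $(U\ni x,B)$ is a klt germ of dimension $c+1$. Take $X=Z=U\times\mathbb A^k$ and $z=(x,0)$, and pull back $B$ and $D$. For $s<t$, enlarge $B+sD$ to a rational klt boundary on $U$ and take a plt blow-up at $x$ \cite[Lemma 1]{Xu14}. Its product with $\mathbb A^k$, together with the coordinate hyperplanes, is a QF model of regularity $k$. For $s>t$ the pair is not lc, so it has no QF$^{\,\bir}$ model \cite[Lemma 3.5]{LL26}. Hence both thresholds equal $t$.

Finally, if $\Gamma$ satisfies the DCC, then so does $\Gamma_+$. The last assertion follows from \cite[Theorem 1.1]{HMX14}.
\end{proof}

\begin{rem}\label{rem: germ}
Without a marked point on the base, the dimension cannot be removed from \cite[Theorem 1.7]{LL26}. Let $X=Z$ have dimension $d$ and let $(X,B)$ be klt. For $s<\lct(X,B;D)$, adding $d$ general hyperplane sections to $B+sD$ gives a QF model of regularity $d-1$. So every lc threshold of a klt pair occurs in coregularity $0$. With integer coefficients these include all the numbers $d/(d+1)$, from cones over smooth hypersurfaces.
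\end{rem}

\end{document}
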